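# Free exponentials in rigged sequence spaces by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavnov proved that the space $?A$ of power series is the free commutative monoid on $A$ in the category of rigged sequence spaces. We give a short, self-contained proof. By maximizing a linear function plus a small quadratic, we show that the norm of every monoid in this category is a supremum of submultiplicative weighted $\ell^1$ seminorms. For such seminorms, the required bound on substitution into a power series is immediate. The same proof covers probabilistic coherence spaces and also identifies the free noncommutative monoid.

## 1. Introduction

Let **RSS** be the category of rigged sequence spaces and regular contractions, with cotensor product $\wp$. The definitions are recalled in Section 2. We prove the main theorem of [1].

**Theorem (Slavnov).** *For every rigged sequence space $A$, the space $?A$ of power series is a commutative monoid in $(\mathbf{RSS},\wp)$, and the inclusion $\eta:A\to{?A}$ of linear forms is a morphism. For every commutative monoid $X$ and every morphism $f:A\to X$, there is a unique monoid morphism $F:{?A}\to X$ with $F\eta=f$.*

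The map $F$ has to be substitution. The difficulty is to show that it is contractive. Iterating the multiplication of $X$ gives bounds in terms of multilinear forms with independent arguments. The norm of $?A$ sees only equal arguments and can be smaller. For example, on the triangle $x_1,x_2\ge0$, $x_1+x_2\le1$, the polynomial $x_1x_2$ has supremum $1/4$, while its symmetric bilinear form has supremum $1/2$.

### Previous proofs

Slavnov [1] applies a theorem of Melliès, Tabareau and Tasson [2], which constructs the free commutative monoid as a colimit of symmetric powers. He computes these powers and their connecting maps, constructs the colimit, and proves that it commutes with $\wp$. He then identifies its norm by multinomial asymptotics.

Crubillé, Ehrhard, Pagani and Tasson [3] prove the corresponding theorem for probabilistic coherence spaces [4], where all matrices are nonnegative. They also use [2]. Crubillé [5] relates that construction to de Finetti's theorem.

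Geoffroy, Tasson and Walch [6] recently gave a criterion that avoids the construction of [2]. It starts from an exponential already known to model linear logic. For web models, it reduces freeness to checking that a matrix built from all the iterated comultiplications of a commutative comonoid is a morphism [6, Theorems 29 and 32]. This check, which they call the hard part, is then made separately in each model. They use the criterion to revisit probabilistic coherence spaces and to treat integrable cones.

### What is new

Our proof rests on one lemma, which to my knowledge is new:

> The norm of any monoid in **RSS** is a supremum of submultiplicative weighted $\ell^1$ seminorms.

The lemma is proved by applying the contractivity of the binary multiplication to a sum of three products. Freeness then follows from one line of inequalities.

The proof needs no symmetric powers, colimits, multinomial estimates, categorical criterion for freeness, or previously constructed comonad. Its tools are finite-dimensional norm duality and the existence of a maximum on a compact set. It applies directly to signed matrices, as Slavnov's theorem requires. It also gives the free noncommutative monoid, because the lemma does not use commutativity.

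Two classical ideas lie behind the lemma. The quadratic perturbation is a form of the farthest-point method for finding exposed points [7, 8]. The statement is an ordered analogue of a fact I recall from the theory of injective Banach algebras (see [9]): a unital Banach algebra whose multiplication is contractive for the injective tensor norm is a uniform algebra. No result from these sources is used.

The whole proof is in Sections 3 and 4. Appendix A matches our conventions with those of [1]. Appendix B recovers Slavnov's additional description of $?A$ as a colimit, which the proof does not need.

## 2. Definitions

Index sets are at most countable. Order, absolute values and infinite sums of sequences and matrices are taken entrywise. The standard basis vectors are $e_j$, and a *finite* sequence is a finitely supported one. For a sequence $y$ and a weight $a\ge0$, put
$$\|y\|_a=\sum_j |y_j|\,a_j\in[0,\infty].$$

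**Spaces.** Take a norm on the finite sequences in $\mathbb R^J$ that is monotone, meaning that $|y|\le|z|$ implies $\|y\|\le\|z\|$. Extend it to $\mathbb R^J$ by taking the supremum over finite truncations. The sequences of finite norm form a *rigged sequence space* $X$. The dual norm on finite sequences defines $X^*$ in the same way. The positive part of the unit ball of $X^*$ is
$$P_X=\{a\ge0:\ \|y\|_a\le\|y\|\text{ for all finite }y\}.$$
This is a closed convex subset of $\prod_j[0,\|e_j\|]$, so it is compact in the product topology. It contains $0$ and each $\|e_j\|e_j$. We have
$$\|y\|=\sup_{a\in P_X}\|y\|_a\qquad(y\in\mathbb R^J).\tag{1}$$
Indeed, for finite $y$, take a norming functional on the finite-dimensional space of sequences supported in $\operatorname{supp}y$. The absolute values of its coefficients, extended by zero, lie in $P_X$ by monotonicity. The general case follows by truncation.

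**Morphisms.** A morphism $M:X\to Y$ is a real matrix such that $\|\,|M|y\,\|\le\|y\|$ for all finite $y\ge0$. By (1) and monotone convergence, this inequality holds for all $y\ge0$ in $X$. Thus, for $y\in X$, the sum $My=\sum_jy_jMe_j$ converges absolutely in each coordinate, and $|My|\le|M||y|$.

For $y\ge0$ we have $\|\,|M|y\,\|_c=\sum_jy_j\|Me_j\|_c$. So every morphism satisfies
$$\big(\|Me_j\|_c\big)_j\in P_X\qquad\text{for all }c\in P_Y.\tag{2}$$

**Cotensor.** The space $X\mathbin\wp Y$ is indexed by pairs and has norm
$$\|T\|=\sup_{a\in P_X,\ b\in P_Y}\ \sum_{j,k}|T_{jk}|\,a_jb_k .$$
We write $y\otimes z$ for the array $(y_jz_k)$. On morphisms, $(M\mathbin\wp N)(y\otimes z)=My\otimes Nz$. The unit object is $\mathbb R$, and the structural isomorphisms are reindexings.

**Monoids.** A monoid is a space $X$ with morphisms $\mu:X\mathbin\wp X\to X$ and $\mathbb R\to X$ satisfying the associativity and unit laws. It is then an ordinary algebra with product $yz=\mu(y\otimes z)$ and a unit element $\mathbf 1$ with $\|\mathbf 1\|\le1$. A monoid morphism is a morphism preserving product and unit. Since morphisms are matrices, equations between them can be checked on basis vectors.

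**Power series.** Let $A$ have index set $I$. For a finitely supported multi-index $m:I\to\mathbb N$, write $x^m=\prod_ix_i^{m_i}$. The space $?A$ consists of the series $p(x)=\sum_mp_mx^m$ for which
$$\|p\|=\sup_{x\in P_A}\sum_m|p_m|\,x^m\tag{3}$$
is finite. Such a series converges absolutely on the closed unit ball of $A^*$.

Every monomial has finite nonzero norm, because $P_A$ is coordinatewise bounded, is convex, and contains each $\|e_i\|e_i$. Also, (3) is monotone and is the supremum of its values on finite truncations. So $?A$ is a rigged sequence space, whose basis vectors $e_m$ are the monomials.

## 3. The maximum principle

Let $X$ be a monoid with index set $J$, and write $P=P_X$. Call $c\in P$ *submultiplicative* if
$$\|yz\|_c\le\|y\|_c\,\|z\|_c\qquad\text{for all }y,z\in X.$$

**Lemma.** *For every $v\in\mathbb R^J$,*
$$\|v\|=\sup\{\|v\|_c:\ c\in P\text{ is submultiplicative}\}.$$

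**Proof.** The inequality $\ge$ follows from (1). Both sides depend only on $|v|$ and are suprema over finite truncations, so we may assume that $v$ is finite and nonnegative.

*Choice of $c$.* Fix $\varepsilon>0$. Choose numbers $w_j>0$ with $\sum_jw_j\|e_j\|^2\le\varepsilon$, and put $q(a)=\sum_jw_ja_j^2$. This series converges uniformly on $P$, so $q$ is continuous there, with $0\le q\le\varepsilon$. Let $c$ maximize
$$a\longmapsto\|v\|_a+q(a)$$
on the compact set $P$. By (1), $\|v\|_c\ge\|v\|-\varepsilon$. It remains to show that $c$ is submultiplicative.

Put $h_j=v_j+2w_jc_j\ge0$. Since
$$q(a)=q(c)+2\sum_jw_jc_j(a_j-c_j)+q(a-c),$$
the maximality of $c$ says that
$$\|h\|_a\le\|h\|_c-q(a-c)\qquad(a\in P).\tag{4}$$
Here $\|h\|_c=\|v\|_c+2q(c)$ is finite, so $h\in X$ by (1).

*Three products.* Fix $i,j\in J$ and $t>0$, and consider the nonnegative array
$$T=t\,h\otimes|\mathbf 1|+t\,|\mathbf 1|\otimes h+e_i\otimes e_j\ \in\ X\mathbin\wp X.$$
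We have $|\mu|(|y|\otimes|z|)\ge|yz|$ for all $y,z\in X$. The unit laws $h\mathbf 1=\mathbf 1h=h$ therefore give $|\mu|T\ge2th+|e_ie_j|$. Since $\mu$ is a morphism and $\|\mathbf 1\|\le1$,
$$2t\|h\|_c+\|e_ie_j\|_c\ \le\ \|\,|\mu|T\,\|\ \le\ \|T\|\ \le\ \sup_{a,b\in P}\big(t\|h\|_a+t\|h\|_b+a_ib_j\big).$$
Apply (4) to $a$ and to $b$, cancel $2t\|h\|_c$, and keep one term of each quadratic:
$$\|e_ie_j\|_c\ \le\ \sup_{a,b\in P}\Big(a_ib_j-t\,w_i(a_i-c_i)^2-t\,w_j(b_j-c_j)^2\Big).$$
The product $a_ib_j$ is bounded on $P\times P$. So the bracket is negative unless $|a_i-c_i|$ and $|b_j-c_j|$ are both at most $C/\sqrt t$, for a constant $C$ independent of $t$. The supremum is thus at most $(c_i+C/\sqrt t)(c_j+C/\sqrt t)$. Letting $t\to\infty$ gives $\|e_ie_j\|_c\le c_ic_j$.

Finally, for all $y,z\in X$,
$$\|yz\|_c\le\sum_{i,j}|y_i|\,|z_j|\,\|e_ie_j\|_c\le\|y\|_c\,\|z\|_c.\qquad\blacksquare$$

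## 4. Proof of the theorem

**The monoid $?A$.** Define $\mu(e_m\otimes e_n)=e_{m+n}$ and $\mathbf 1=e_0$, and let $\eta e_i$ be the monomial $x_i$. For $x\in P_A$, the weight $\delta_x=(x^m)_m$ lies in $P_{?A}$ by (3). Hence, for finite $T\ge0$,
$$(\mu T)(x)=\sum_{m,n}T_{mn}\,x^mx^n\le\|T\|,$$
so $\mu$ is a morphism. The unit has norm $1$. The matrix $\eta$ is nonnegative and is isometric by (1), so it is a morphism. The commutative monoid laws hold on basis vectors.

**Uniqueness.** Let $X$ be a commutative monoid and $f:A\to X$ a morphism. Put $f_i=fe_i$ and $f^m=\prod_if_i^{m_i}\in X$, with $f^0=\mathbf 1$. A monoid morphism $F$ with $F\eta=f$ must satisfy
$$Fe_m=f^m.\tag{5}$$
This determines its matrix.

**Existence.** Define a matrix $F$ by (5). Let $c\in P_X$ be submultiplicative, and put $x_i=\|f_i\|_c$. Then $x\in P_A$ by (2). Submultiplicativity and $\|\mathbf 1\|_c\le1$ give $\|f^m\|_c\le x^m$ for every $m$. So, for finite $p\ge0$,
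$$\|\,|F|p\,\|_c=\sum_mp_m\|f^m\|_c\le\sum_mp_mx^m\le\|p\|.$$
By the Lemma, $\|\,|F|p\,\|\le\|p\|$. Thus $F$ is a morphism. It satisfies $F\eta=f$ by (5). It preserves unit and product because $f^0=\mathbf 1$ and $f^{m+n}=f^mf^n$. $\blacksquare$

## 5. Consequences

**Linear logic.** By duality, $!A=(?(A^*))^*$ is the cofree commutative comonoid on $A$. Lafont's theorem [10, 11] says that a $*$-autonomous category with finite products, in which every object has a cofree commutative comonoid, is a model of full propositional linear logic. So $!$ and $?$ model the exponential connectives in **RSS**. This is the final corollary of [1].

Formula (5) also gives the structure maps described there. For $L:A\to B$, extending $\eta L$ gives $?L:p\mapsto p\circ L^*$. Extending the identity of $?A$ gives the map $??A\to{?A}$ that sends $\varphi$ to $x\mapsto\varphi(\delta_x)$.

**Probabilistic coherence spaces.** These correspond to the subcategory of nonnegative matrices. The structure maps of $?A$ are nonnegative. If $f$ and the structure maps of $X$ are nonnegative, so is the matrix (5). The proof therefore also gives the freeness theorem of [3].

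**Noncommutative monoids.** For a word $u=i_1\cdots i_n$ over $I$, put $x^u=x_{i_1}\cdots x_{i_n}$.

**Corollary.** *The free monoid on $A$ in $(\mathbf{RSS},\wp)$ is the space indexed by finite words over $I$, with concatenation as product and with norm*
$$\|p\|=\sup_{x\in P_A}\sum_u|p_u|\,x^u.$$

**Proof.** Repeat Section 4 with words in place of multi-indices and with $f^u=f_{i_1}\cdots f_{i_n}$. Commutativity of $X$ was used only to define $f^m$ and to obtain $f^{m+n}=f^mf^n$. The corresponding identity $f^{uu'}=f^uf^{u'}$ holds in every monoid. $\blacksquare$

## Appendix A. Agreement with the conventions of [1]

**Morphisms.** Slavnov gives $X$ the topology of the seminorms $\|\cdot\|_a$, $a\in P_X$. His morphisms are the continuous linear maps $M$ with continuous adjoint whose modulus, the least upper bound of $\pm M$, is contractive. These are exactly the morphisms of Section 2.

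Indeed, coordinates are continuous in this topology, and the finite truncations of $y\in X$ converge to $y$. So continuous linear maps are given by their matrices and are ordered entrywise. If $\pm M$ have a contractive upper bound, that bound dominates the entrywise absolute value of $M$. Hence $M$ is a morphism in our sense.

Conversely, let $M:X\to Y$ be a morphism in our sense. For $c\in P_Y$, the weight $a\in P_X$ given by (2) satisfies $\|My\|_c\le\|y\|_a$, so $M$ is continuous. By (1), being a morphism means that $\sum_{j,k}c_k|M_{kj}|y_j\le1$ for all nonnegative $y$ and $c$ in the unit balls of $X$ and $Y^*$. This condition is invariant under transposition, so the adjoint is continuous too. The same holds for the entrywise absolute value $|M|$, which is therefore the modulus of $M$.

**Coefficients.** In [1], homogeneous polynomials are encoded by symmetric multilinear forms. Those coordinates differ from monomial coefficients by positive factors. This rescaling commutes with absolute values and identifies the norm of [1] with (3), so it is an isomorphism in **RSS**.

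**The ambient structure.** By (1), taking suprema one at a time, any bracketing of $X_1\mathbin\wp\cdots\mathbin\wp X_n$ has norm
$$\|T\|=\sup_{a^{(k)}\in P_{X_k}}\ \sum_{j_1,\dots,j_n}|T_{j_1\dots j_n}|\,a^{(1)}_{j_1}\cdots a^{(n)}_{j_n}.\tag{6}$$
So $\wp$ is associative and symmetric, and it is functorial by (2). By (1), $X^{**}=X$, and the morphisms $X\to Y$ form the unit ball of $X^*\mathbin\wp Y$.

Put $X\otimes Y=(X^*\mathbin\wp Y^*)^*$. Both $\operatorname{Hom}(X\otimes Y,Z)$ and $\operatorname{Hom}(X,Y^*\mathbin\wp Z)$ are then the unit ball of $X^*\mathbin\wp Y^*\mathbin\wp Z$. This is the $*$-autonomous structure of [1]. Finite products and coproducts carry the maximum and sum norms on disjoint unions of index sets.

## Appendix B. The colimit description

Slavnov also shows that $?A$ is the colimit appearing in [2], and that this colimit commutes with $\wp$. For completeness we prove this directly, using a one-sided form of his idea of averaging the arguments.

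Let $B_n$ be the $n$-th cotensor power of $A\oplus\mathbb R$. Its basis is indexed by the words $u$ of length $n$ over $I\cup\{*\}$. Regard $e_u$ as the monomial $\prod_{k:\,u_k\ne*}x^{(k)}_{u_k}$. Then $B_n$ consists of series in $n$ blocks of variables, affine in each block. By (6) and $P_{A\oplus\mathbb R}=P_A\times[0,1]$, its norm is
$$\|T\|=\sup_{x^{(1)},\dots,x^{(n)}\in P_A}|T|\big(x^{(1)},\dots,x^{(n)}\big).$$

The symmetric series form a rigged sequence space $A_{\le n}$, with the orbit sums as basis. Averaging over permutations is a morphism $s_n:B_n\to A_{\le n}$, and the inclusion is a section of it. For any $Y$, a permutation-invariant morphism out of $Y\mathbin\wp B_n$ is unchanged by averaging. Hence $\mathrm{id}_Y\mathbin\wp s_n$ is the coequalizer of the permutations.

The maps $e_u\mapsto e_{u*}$ induce a chain $A_{\le0}\to A_{\le1}\to\cdots$. Let $\pi_n:B_n\to{?A}$ be restriction to the diagonal. Thus $\pi_ne_u=e_{[u]}$, where the multi-index $[u]$ counts the letters of $u$ other than $*$. The morphisms $\pi_n$ induce a cocone on the chain.

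**Proposition.** *For every $Y$, this cocone exhibits $Y\mathbin\wp{?A}$ as the colimit of the chain $Y\mathbin\wp A_{\le n}$.*

**Proof.** A cocone with vertex $Z$ amounts to morphisms $g_n:Y\mathbin\wp B_n\to Z$ whose columns $g_n(e_k\otimes e_u)$ depend only on $k$ and $[u]$. So there is a unique matrix $G$ with $g_n=G(\mathrm{id}\mathbin\wp\pi_n)$ for all $n$. It also satisfies $|g_n|=|G|(\mathrm{id}\mathbin\wp\pi_n)$. We must show that $G$ is a morphism.

Let $p=\sum_ke_k\otimes p_k\ge0$ be finite, so that each $p_k$ is a polynomial. Put $\bar x=(x^{(1)}+\dots+x^{(n)})/n$. Obtain $T_k$ from $p_k(\bar x)$ by deleting the monomials that have degree at least two in some block, and put $T=\sum_ke_k\otimes T_k$. If $b\in P_Y$ and all blocks lie in $P_A$, then $\bar x\in P_A$ and
$$\sum_kb_kT_k\big(x^{(1)},\dots,x^{(n)}\big)\le\sum_kb_k\,p_k(\bar x)\le\|p\|.$$
Thus $\|T\|\le\|p\|$.

The element $p^{(n)}=(\mathrm{id}\mathbin\wp\pi_n)T$ is $p$ with its part of degree $d$ multiplied by $n(n-1)\cdots(n-d+1)/n^d$, which tends to $1$. Since
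$$\|\,|G|p^{(n)}\|=\|\,|g_n|T\,\|\le\|p\|,$$
letting $n\to\infty$ gives $\|\,|G|p\,\|\le\|p\|$. $\blacksquare$
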